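\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem,algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tO}{\widetilde{\mathcal{O}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vrho}{\boldsymbol{\rho}}
\newcommand{\vpi}{\boldsymbol{\pi}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\reg}{reg}

\title{Learning Nash Equilibria Below the Mean-Field Error\\ in Approximately Symmetric Monotone Games}
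\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Monotone games with approximately symmetric players are among the few many-player dynamic games in which Nash equilibria can be learned from trajectories. For $N$ players whose dynamics and rewards are symmetric up to errors $\alpha$ and $\beta$, the learning theorem of Yardim and He, with its regularization optimized, gives exploitability $\cO(\varepsilon+\sqrt{\alpha+\beta}+N^{-1/4})$ after $\tO(\varepsilon^{-12})$ episodes. We obtain exploitability $\varepsilon+\tO(\alpha+\beta+1/N)$ after $\tO(1+1/(N\varepsilon^2))$ episodes, without strong monotonicity, differentiability or a coverage assumption. The term $1/N$ is below the $1/\sqrt N$ error that even the exact mean-field equilibrium can incur. The result extends to players of several types, with unrelated private dynamics and private rewards. Differences between types cause no bias, and $\tO(1+1/(n\varepsilon^2))$ episodes suffice when every type has at least $n\ge1$ players. Finally, we prove that the dependence on $\varepsilon$ and $n$, and the linear dependence on each of $\alpha$, $\beta$ and $1/N$, are optimal for this class up to logarithmic factors.
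\end{abstract}

\section{Introduction}

Finding an approximate Nash equilibrium (NE) of a general $N$-player game takes exponentially many payoff queries \cite{rubinstein}. Multi-agent reinforcement learning with many players therefore needs structure. Mean-field games (MFG) \cite{lasry,huang} provide it by replacing a large symmetric population with a continuum, and the monotonicity condition of Lasry and Lions makes the limit tractable.

Yardim and He \cite{yh} showed that this approach tolerates imperfect symmetry. They attach an MFG to a finite game and measure the discrepancies in dynamics and rewards by parameters $\alpha$ and $\beta$. Their Theorem~1 says that an equilibrium of the MFG is an $\cO(\alpha+\beta+N^{-1/2})$-NE of the finite game. Their main result, Theorem~3, concerns learning when the MFG is monotone. With entropy regularization $\tau$ and $\tO(\varepsilon^{-6})$ episodes of the finite game, it guarantees exploitability
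\[
\cO\big(\tau^{-1}(\varepsilon+\alpha+\beta+N^{-1/2})+\tau\big).
\]
The best choice of $\tau$ takes the square root of every error term. Accuracy $\varepsilon$ then costs $\tO(\varepsilon^{-12})$ episodes, and a bias of order $\sqrt{\alpha+\beta}+N^{-1/4}$ remains.

This leaves three questions. How many episodes are really needed? How small can the bias of an efficient learner be? Which differences between players must contribute to it? We answer the first two up to logarithms and polynomial factors in the size of a single player's problem. For the third, we show that private dynamics and additive private rewards need not contribute at all. Our starting point is that the finite game is itself monotone up to an error of order $1/N$, so it can be solved without passing to the continuum.

\subsection{Related Work}

Table~\ref{tab} lists the closest guarantees for learning monotone dynamic games from $N$-player trajectories.

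\begin{table}[t]
\centering
\begin{tabular}{llll}\toprule
\textbf{Work}&\textbf{Players}&\textbf{Episodes}&\textbf{Bias}\\\midrule
Hu and Zhang \cite{hz}&symmetric&$\varepsilon^{-12}$&$N^{-1/6}$\\
Hu and Zhang \cite{hz}, strongly monotone&symmetric&$\varepsilon^{-4}$&$N^{-1/2}$\\
Yardim and He \cite{yh}&$\alpha,\beta$-symmetric&$\varepsilon^{-12}$&$\sqrt{\alpha+\beta}+N^{-1/4}$\\\midrule
\textbf{Theorem~\ref{thm:main}}&$\alpha,\beta$-symmetric&$1+(N\varepsilon^2)^{-1}$&$\alpha+\beta+N^{-1}$\\
\textbf{Theorem~\ref{thm:main}}&types of size $\ge n$&$1+(n\varepsilon^2)^{-1}$&$\alpha+\beta+N^{-1}$\\\bottomrule
\end{tabular}
\caption{Episodes sufficient for unregularized exploitability $\varepsilon+\text{bias}$. Logarithms and other problem parameters are omitted. The rows for \cite{hz} are obtained by averaging their regret bounds.}
\label{tab}
\end{table}

\textbf{Learning monotone games.}
Hu and Zhang \cite{hz} write the equilibrium problem as a monotone inclusion over occupation measures, and we adopt this viewpoint. They prove Nash regret $\tO(M^{11/12}+N^{-1/6}M)$ over $M$ episodes, and $\tO(M^{3/4}+N^{-1/2}M)$ under strong monotonicity. They control online regret, whereas we control the final output. They also allow random rewards, which we treat in Remark~\ref{rem:noise}. Static games are studied in \cite{ych}, and regularized equilibria in \cite{zhang}. With a known model, Ayd{\i}n, Ba\c{s}ar and Saldi \cite{abs} obtain residual $\cO(T^{-1/2})$ after $T$ iterations. Huang, He and Krause \cite{hhk} obtain an $\varepsilon^{-2}$ rate from samples of the MFG itself, given a finite class containing the true model. These methods all aim at a mean-field equilibrium, which can be $\Theta(N^{-1/2})$-exploitable in the finite game (Example~\ref{ex:kink}).

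\textbf{Heterogeneous players.}
Monotone MFGs with several populations appear in \cite{perolat}. Cont and Hu \cite{cont} bound the error of approximating a heterogeneous game by a multi-population MFG. For differential games with smooth costs, Cirant and Redaelli \cite{cr} observe that mean-field monotonicity gives semimonotonicity of the $N$-player costs with an $\cO(1/N)$ defect; see also \cite{cjr}. Theorem~\ref{thm:mono} is a statement in this spirit for mixed strategies and rewards that are only Lipschitz.

\textbf{Other related work.}
We borrow several tools. Recursive regularization is due to Allen-Zhu \cite{az} and was developed for monotone operators in \cite{cl,jlz}. Certificates for the ellipsoid method come from \cite{nor}, and the use of $\ell_p$ norms with $p$ near $1$ from \cite{ny}. Our exploration routine combines the error recursion of \cite{kaufmann} with count doubling as in \cite{jaksch}. Letting a few players explore while the others maintain the population follows \cite{hz,ych}. The bias lower bounds are reductions from a theorem of Rubinstein \cite{rubinstein}.

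\subsection{Our Contributions}

\begin{enumerate}[leftmargin=*]
\item We show that the payoff operator of the finite game violates monotonicity by at most $\cO(1/N)$ \emph{times the distance} between its arguments (Theorem~\ref{thm:mono}).
\item We estimate this operator from $N$-player episodes, with no lower bound on visitation probabilities and with polynomial dependence on the horizon (Theorems~\ref{thm:model} and~\ref{thm:eval}).
\item We give an algorithm whose output is $(\varepsilon+\tO(\alpha+\beta+1/N))$-optimal for every player after $\tO(1+1/(n\varepsilon^2))$ episodes (Theorem~\ref{thm:main}). The setting of \cite{yh} is covered by $n=N$.
\item We prove that $\Omega(1/(n\varepsilon^2))$ episodes are necessary, and that no learner with polynomially many episodes avoids any of the three bias terms (Theorem~\ref{thm:lower}).
\end{enumerate}

\section{Main Results}

\emph{Notation.}
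The state and action sets $\cS,\cA$ have sizes $S,A$, and the horizon is $H$. Put $\cZ=\cS\times\cA$ and $d=SAH$. We write $\Delta_\cZ$ for the simplex over $\cZ$, $\sigma(\vrho)$ for the empirical distribution of a vector $\vrho$, and $\vrho^{-i}$ for $\vrho$ without entry $i$. Let $\Delta_{\cZ,N-1}=\sigma(\cZ^{N-1})$. The set $\Pi$ consists of the policies $\pi=(\pi_h)_{h=0}^{H-1}$ with $\pi_h:\cS\to\Delta_\cA$. Total variation distance is denoted by $\TV$.

\subsection{Finite-Horizon Dynamic Games}

We use the game model of \cite{yh}.

\begin{definition}[Dynamic game, exploitability]
A dynamic game $\cG$ with $N\ge2$ players has an initial law $\rho_0\in\Delta_\cS$, kernels $P^i:\cZ\times\cZ^{N-1}\to\Delta_\cS$ and rewards $R^i:\cZ\times\cZ^{N-1}\to[0,1]$. Write $z_h^i=(s_h^i,a_h^i)$ and $\vrho_h=(z_h^i)_{i=1}^N$. Under $\vpi\in\Pi^N$, the draws
\[
s_0^i\sim\rho_0,\qquad a_h^i\sim\pi^i_h(s_h^i),\qquad s_{h+1}^i\sim P^i(z_h^i,\vrho_h^{-i})
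\]
are conditionally independent across players. The return and the exploitability of player $i$ are
\[
J^i(\vpi)=\E\sum_{h=0}^{H-1}R^i(z_h^i,\vrho_h^{-i}),\qquad
\cE^i(\vpi)=\max_{\pi\in\Pi}J^i(\pi,\vpi^{-i})-J^i(\vpi).
\]
The profile $\vpi$ is an $\varepsilon$-NE if $\max_i\cE^i(\vpi)\le\varepsilon$.
\end{definition}

In one \emph{episode}, the learner chooses a profile and observes all states, actions and rewards of one play. It does not know $\rho_0$, $P^i$ or $R^i$.

\subsection{Approximately Monotone Games}

Fix a partition of the players into \emph{types} $I_1,\dots,I_K$. Let $k(i)$ be the type of player $i$, and put $\nu_k=|I_k|/N$ and $n=\min_k|I_k|$.

\begin{definition}[$(\alpha,\beta,L)$-monotone game]\label{def:class}
Let $\alpha\in[0,2]$, $\beta\in[0,1]$ and $L\ge0$. The game is $(\alpha,\beta,L)$-monotone if there are kernels $\bar P^k:\cZ\to\Delta_\cS$, private rewards $r^k\in\R^\cZ$ and an interaction $C:\Delta_{\cZ,N-1}\to\R^\cZ$ with the following properties, where $C[\vrho]:=C(\sigma(\vrho))$.
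\begin{enumerate}[label=(\roman*)]
\item For all $k$, $i\in I_k$, $z\in\cZ$ and $\vrho\in\cZ^{N-1}$,
\[
\|P^i(z,\vrho)-\bar P^k(z)\|_1\le\alpha,\qquad |R^i(z,\vrho)-r^k_z-C_z[\vrho]|\le\beta.
\]
\item $\ip{C(\mu)-C(\mu')}{\mu-\mu'}\le0$ for all $\mu,\mu'\in\Delta_{\cZ,N-1}$.
\item $\|C[\vrho]-C[\vrho']\|_\infty\le\lambda:=L/N$ whenever $\vrho$ and $\vrho'$ differ in one entry.
\end{enumerate}
\end{definition}

From now on $\cG$ is such a game. The learner is given the partition and the bounds $\alpha,\beta,L$, but not $\bar P^k$, $r^k$ or $C$.

\begin{remark}\label{rem:yh}
The games in Theorem~3 of \cite{yh} satisfy Definition~\ref{def:class} with one type and the same $\alpha,\beta$. Take $r^1=0$, and let $\bar P^1$ and $C$ be the kernel and reward of the induced MFG. Their analysis treats the $\ell_1$-Lipschitz modulus $L_\mu$ of this reward as a constant, and (iii) holds with $L=4L_\mu$.
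\end{remark}

\begin{example}[Congestion with private dynamics and preferences]
Give each player an arbitrary kernel $P^i(z)$ and the reward $r^i_z+c_z(\#\{j\ne i:z^j=z\})$, where $c_z$ is non-increasing with steps of size at most $L/N$. The asymmetry parameters of \cite{yh} can be of constant order here. With one type per player, the game is $(0,0,L)$-monotone.
\end{example}

\subsection{Approximate Monotonicity of the Finite Game}

The following example shows why we do not aim at the mean-field equilibrium.

\begin{example}\label{ex:kink}
Take one state, $\cA=\{0,1\}$ and $H=1$. With $t=\mu(1)-\frac12$, let action $0$ pay $\frac12$ and action $1$ pay $\frac12-\frac12(t+t_+)$. This game is exactly symmetric, Lipschitz and strictly monotone. Its unique mean-field equilibrium is the uniform policy. When all $N$ players use that policy, $\E t=0$, and switching to action $0$ gains $\frac14\E t_+=\Theta(N^{-1/2})$.
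\end{example}

Let $x=(x^k_h)_{k,h}$ with $x_h^k\in\Delta_\cZ$. We define the payoff operator by
\begin{equation}\label{eq:F}
F^k_{h,z}(x)=r^k_z+\E\,C_z[U^{-i}],\qquad U_j\sim x_h^{k(j)}\text{ independently},\quad i\in I_k.
\end{equation}
The choice of $i\in I_k$ does not matter, and (i) gives $F^k_{h,z}\in[-1,2]$. We regard $x^k$ and $F^k(x)$ as vectors in $\R^d$ and write $\ip uv_\nu=\sum_k\nu_k\ip{u^k}{v^k}$.

\begin{theorem}[Approximate monotonicity]\label{thm:mono}
For all $x,y$ and all types $k,k'$,
\begin{enumerate}[label=(\alph*)]
\item $\ip{F(x)-F(y)}{x-y}_\nu\le2\lambda\sum_l\nu_l\|x^l-y^l\|_1$;
\item $\|F^k(x)-F^k(y)\|_\infty\le L\sum_l\nu_l\|x^l-y^l\|_1$;
\item $\|(F^k(x)-F^k(y))-(F^{k'}(x)-F^{k'}(y))\|_\infty\le2\lambda$.
\end{enumerate}
\end{theorem}

The proof, in Appendix~\ref{app:mono}, applies monotonicity to two coupled populations before taking expectations. Their $N^{-1/2}$ fluctuations therefore never have to be bounded. Because the defect in (a) is proportional to distance, we will be able to handle it at every scale without losing a square root.

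\subsection{Policy Evaluation from $N$-Player Trajectories}

Fix an accuracy $\xi\in(0,1]$ and put $\zeta=2H\alpha+\xi$. We first learn a model in which the players move independently.

\begin{definition}[Faithful model]
A model $(\hat\rho_0,\hat P^1,\dots,\hat P^K)$, with $\hat P^k:\cZ\to\Delta_\cS$, is \emph{faithful} if for every $\vpi\in\Pi^N$ a play of $\cG$ can be coupled with \emph{shadow trajectories} $(\tilde z^i_h)_h$ as follows. The shadows are mutually independent, and shadow $i$ has the law generated by $(\hat\rho_0,\hat P^{k(i)},\pi^i)$. For each $i$, the trajectory of player $i$ differs from its shadow with probability at most $\zeta$.
\end{definition}

\begin{theorem}[Model estimation]\label{thm:model}
Algorithm~\ref{alg:explore} in Appendix~\ref{app:model} uses $\tO(SA(1+Sd/(n\xi^2)))$ episodes and returns a faithful model with probability at least $1-\delta$.
\end{theorem}

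Let $X^k\subset\R^d$ be the polytope of state-action flows of policies under $(\hat\rho_0,\hat P^k)$, and let $X=\prod_kX^k$. A point $x^k\in X^k$ is generated by the policy $\pi_h(a|s)\propto x_h^k(s,a)$, taken to be uniform at states of zero mass. Let $\vpi^x$ be the resulting profile. Define
\begin{equation}\label{eq:w}
q^k_{h,z}=\max_{v\in X^k}v_h(z),\qquad
w^k_{h,z}=320\left(\beta+\lambda+\frac{(1+L)\zeta}{\max\{q^k_{h,z},\zeta\}}\right).
\end{equation}
The number $q^k_{h,(s,a)}$ is the largest probability of being in state $s$ at step $h$. Hence
\begin{equation}\label{eq:B}
\ip{w^k}{v}\le B:=320H\big(\beta+\lambda+(1+L)S\zeta\big)\qquad\text{for all }v\in X^k.
\end{equation}

\begin{algorithm}[ht]
\caption{Payoff evaluation at $x\in X$}\label{alg:eval}
\begin{algorithmic}[1]
\For{each pair $(h,z)$}
\State Play $M=\lceil1/(n\xi^2)\rceil$ episodes. In each, every player is independently a \emph{scout} with probability $\xi$. Scouts of type $k$ use a policy attaining $q^k_{h,z}$, and the other players follow $\vpi^x$.
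\State For each $k$, average the step-$h$ rewards of type-$k$ scouts located at $z$. Use $0$ if there are none.
\State Repeat lines 2--3 $\Theta(\log(3Kd/\delta))$ times, and let $\hat F^k_{h,z}$ be the median of the results.
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{theorem}[Payoff evaluation]\label{thm:eval}
If the model is faithful, then with probability at least $1-\delta$, Algorithm~\ref{alg:eval} returns $\hat F$ with $|\hat F^k_{h,z}-F^k_{h,z}(x)|\le w^k_{h,z}$ for all $k,h,z$.
\end{theorem}

The proof is in Appendix~\ref{app:eval}. The estimate may be poor at states that are hard to reach. By \eqref{eq:B}, this has little effect on the value of any policy.

\subsection{Learning NE}

Put $\ell=\log(3Kd)$ and $p=1+1/\ell$. We measure distances in the norm
\[
\|v\|:=\big\|(\nu_kw^k_{h,z}v^k_h(z))_{k,h,z}\big\|_p,
\]
and write $\bar x=\sum_k\nu_kx^k\in\R^d$ for the aggregate flow. For $\varepsilon\in(0,1]$ and a large absolute constant $c_0$, set
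\[
\iota=\log\frac{3d(1+L)N}{n\varepsilon},\qquad
\xi=\frac{\varepsilon}{c_0(1+L)SH\iota^2},\qquad
T=\Big\lceil\log_2\frac{HN}{n\xi}\Big\rceil,\qquad D_t=2^{1-t}B.
\]

\begin{algorithm}[ht]
\caption{Learning an equilibrium by recursive regularization}\label{alg:main}
\begin{algorithmic}[1]
\State Learn a model with Algorithm~\ref{alg:explore}. Pick $y_0\in X$, and let $f$ be the output of Algorithm~\ref{alg:eval} at $y_0$.
\State A \emph{query} at $x$ runs Algorithm~\ref{alg:eval} at $x$ and returns $g\in[-1,1]^d$. Here $g_{h,z}=\hat F^\kappa_{h,z}-f^\kappa_{h,z}$, where $\kappa=\kappa(h,z)$ minimizes $w^\kappa_{h,z}$.
\For{$t=0,\dots,T$}
\State Put $\psi_t(x)=32\ell\|x-y_t\|^2/D_t$, $\ \Psi_t=\psi_0+\dots+\psi_t$, and $\Phi_t(x)=\Psi_t(x)-\ip fx_\nu$.
\State Use Lemma~\ref{lem:cert} to find query points $x_l$, answers $g_l$ and a probability vector $\omega$ with
\begin{equation}\label{eq:cert}
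\max_{u\in X}\sum_l\omega_l\big[\ip{g_l}{\bar u-\bar x_l}+\Phi_t(x_l)-\Phi_t(u)\big]\le D_t.
\end{equation}
\State Put $y_{t+1}=\sum_l\omega_lx_l$.
\EndFor
\State Return $\vpi^{y_{T+1}}$.
\end{algorithmic}
\end{algorithm}

\begin{theorem}[Main theorem]\label{thm:main}
Let $\cG$ be $(\alpha,\beta,L)$-monotone, and let $\varepsilon,\delta\in(0,1)$. Run Algorithm~\ref{alg:main} with the failure probability $\delta$ divided equally among its subroutine calls. It uses
\[
\tO\left((SAH)^3\left(1+\frac{(1+L)^2S^2H^2}{n\varepsilon^2}\right)\right)
\]
episodes, where $\tO$ hides a polynomial in $\iota$ and $\log(1/\delta)$. With probability at least $1-\delta$, its output satisfies
\[
\max_i\cE^i(\vpi)\le\varepsilon+c\,\iota^2H\left((1+L)SH\alpha+\beta+\frac LN\right),
\]
where $c$ is an absolute constant.
\end{theorem}
\begin{proof}[Proof sketch]
Stage $t$ locates the equilibrium of a regularized game to within $D_t/2$. The regularization doubles while the distances halve, so each regularizer adds only $\cO(\ell B)$ to the exploitability of any player. After logarithmically many stages, the remaining distance is negligible. The full proof is in Appendix~\ref{app:main}.
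\end{proof}

For the games of \cite{yh} we have $n=N$, so $\iota$ depends on $N$ only through the choice of $\varepsilon$. Fix $S,A,H,L$. Taking $\varepsilon=N^{-1/2}$ matches the guarantee for the exact mean-field equilibrium, up to logarithms, using $\operatorname{polylog}(N)$ episodes. Taking $\varepsilon=1/N$ gives an $\tO(\alpha+\beta+1/N)$-NE using $\tO(N)$ episodes. The speedup in $N$ comes from using the trajectories of all players; counted individually, there are $\tO(N+\varepsilon^{-2})$ of them. At the other extreme $n=1$, the bound is $\tO(\varepsilon^{-2})$ episodes, with logarithmic dependence on $N$.

The computation consists of dynamic programming and polynomially many convex programs of size polynomial in $K,d,\iota$. We treat these programs as solved exactly.

\subsection{Lower Bounds}

A learner \emph{attains} $\eta$ on a class of games if, on every game of the class, it returns an $\eta$-NE with probability at least $3/4$.

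\begin{theorem}[Optimality]\label{thm:lower}
There is an absolute constant $c>0$ for which the following hold.
\begin{enumerate}[label=(\alph*)]
\item For every partition and every $\varepsilon\le1/16$, attaining $\varepsilon$ on $(0,0,0)$-monotone games with $S=3$ and $A=H=2$ requires at least $c/(n\varepsilon^2)$ episodes.
\item Suppose there is one type, $A=2$, $H\ge2$, and $N$ exceeds an absolute constant. Each of the following requires at least $2^{cN^{1/4}}/H$ episodes:
\begin{itemize}
\item attaining $cH\beta$ on $(0,\beta,0)$-monotone games with $S=1$, for $0<\beta\le1$;
\item attaining $cH\alpha$ on $(\alpha,0,0)$-monotone games with $S=3$, for $0<\alpha\le2$;
\item attaining $cHL/N$ on $(0,0,L)$-monotone games with $S\le2N^{5/4}$, for $0<L\le2$.
\end{itemize}
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:lower}. Among learners using $\operatorname{poly}(N,S,A,H)$ episodes, the terms $H\beta$ and $HL/N$ in Theorem~\ref{thm:main} are thus optimal up to logarithms, and linear dependence on $\alpha$ is necessary.

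\section{Discussion and Conclusion}

Monotone interaction allows efficient learning down to the influence $L/N$ of a single player, which is well below the mean-field approximation error. Private differences in dynamics and rewards cost additional samples but no accuracy.

Several points remain open. We have not optimized the powers of $S,A,H$, and our upper and lower bounds on the coefficient of $\alpha$ differ by a factor $(1+L)SH$, apart from logarithms. The $1/N$ lower bound uses a state space that grows with $N$, and we verify its monotonicity only on empirical distributions. A smaller bias may be possible for fixed $S$ and $A$. Finally, our algorithm is centralized and tabular, and it needs bounds on $\alpha,\beta,L$. We do not know whether independent learners can achieve the same guarantees.

\begin{thebibliography}{99}\small
\bibitem{az} Z. Allen-Zhu. How to make the gradients small stochastically: Even faster convex and nonconvex SGD. \emph{NeurIPS}, 2018.
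\bibitem{abs} U. Ayd{\i}n, T. Ba\c{s}ar and N. Saldi. Monotone inclusion approach to weakly monotone discrete-time finite-horizon mean-field games. arXiv:2608.15079, 2026.
\bibitem{bcl} K. Ball, E. Carlen and E. Lieb. Sharp uniform convexity and smoothness inequalities for trace norms. \emph{Invent. Math.} 115, 1994.
\bibitem{cl} L. Chen and L. Luo. Near-optimal algorithms for making the gradient small in stochastic minimax optimization. arXiv:2208.05925, 2022.
\bibitem{cjr} M. Cirant, J. Jackson and D. F. Redaelli. A non-asymptotic approach to monotone stochastic differential games with many players. arXiv:2505.01526, 2025.
\bibitem{cr} M. Cirant and D. F. Redaelli. A priori estimates and large population limits for some nonsymmetric Nash systems with semimonotonicity. arXiv:2406.10822, 2024.
\bibitem{cont} R. Cont and A. Hu. Homogenization and mean-field approximation for multi-player games. arXiv:2502.12389, 2025.
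\bibitem{gls} M. Gr\"otschel, L. Lov\'asz and A. Schrijver. \emph{Geometric Algorithms and Combinatorial Optimization}. Springer, 1988.
\bibitem{hz} A. Hu and J. Zhang. MF-OML: Online mean-field reinforcement learning with occupation measures for large population games. arXiv:2405.00282, 2024.
\bibitem{hhk} J. Huang, N. He and A. Krause. Model-based RL for mean-field games is not statistically harder than single-agent RL. arXiv:2402.05724, 2024.
\bibitem{huang} M. Huang, R. Malham\'e and P. Caines. Large population stochastic dynamic games: closed-loop McKean--Vlasov systems and the Nash certainty equivalence principle. \emph{Commun. Inf. Syst.} 6, 2006.
\bibitem{jaksch} T. Jaksch, R. Ortner and P. Auer. Near-optimal regret bounds for reinforcement learning. \emph{JMLR} 11, 2010.
\bibitem{jlz} Y. Ji, G. Lan and J. Zhu. Computation of strong solutions to stochastic variational inequalities. arXiv:2609.04188, 2026.
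\bibitem{kaufmann} E. Kaufmann, P. M\'enard, O. D. Domingues, A. Jonsson, E. Leurent and M. Valko. Adaptive reward-free exploration. \emph{ALT}, 2021.
\bibitem{lasry} J.-M. Lasry and P.-L. Lions. Mean field games. \emph{Jpn. J. Math.} 2, 2007.
\bibitem{nor} A. Nemirovski, S. Onn and U. Rothblum. Accuracy certificates for computational problems with convex structure. \emph{Math. Oper. Res.} 35, 2010.
\bibitem{ny} A. Nemirovski and D. Yudin. \emph{Problem Complexity and Method Efficiency in Optimization}. Wiley, 1983.
\bibitem{perolat} J. P\'erolat et al. Scaling up mean field games with online mirror descent. arXiv:2103.00623, 2021.
\bibitem{rubinstein} A. Rubinstein. Settling the complexity of computing approximate two-player Nash equilibria. \emph{FOCS}, 2016. arXiv:1606.04550.
\bibitem{ych} B. Yardim, S. Cayci and N. He. A variational inequality approach to independent learning in static mean-field games. arXiv:2502.00915, 2025.
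\bibitem{yh} B. Yardim and N. He. Exploiting approximate symmetry for efficient multi-agent reinforcement learning. arXiv:2408.15173, 2024.
\bibitem{zhang} F. Zhang, V. Tan, Z. Wang and Z. Yang. Learning regularized monotone graphon mean-field games. \emph{NeurIPS}, 2023.
\end{thebibliography}

\appendix

\section{Preliminaries}

We use the following standard facts.
\begin{itemize}[leftmargin=*]
\item \emph{Azuma--Hoeffding.} A sum of $j$ martingale differences, each conditionally confined to an interval of length $1$, exceeds $\sqrt{\gamma j}$ with probability at most $e^{-2\gamma}$.
\item \emph{Efron--Stein.} Suppose a function of at most $N$ independent variables changes by at most $\lambda$ when one variable changes. Then its variance is at most $N\lambda^2$.
\item For $1<p\le2$, the function $\frac12\|\cdot\|_p^2$ is $(p-1)$-strongly convex with respect to $\|\cdot\|_p$ \cite{bcl}.
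\item Half of an ellipsoid in $\R^m$ lies in an explicit ellipsoid of at most $e^{-1/(2m+2)}$ times the original volume \cite{gls}.
\end{itemize}

The next lemma is a composite form of the certificates of \cite{nor}. Its query bound depends on $d$ and not on the dimension of $X$.

\begin{lemma}[Certificates]\label{lem:cert}
Let $X$ be nonempty, compact and convex, let $x\mapsto\bar x\in\R^d$ be linear, and let $\Phi$ be convex and continuous. Suppose $\|\bar x\|_2\le Q$ and $|\Phi(x)|\le Q$ on $X$, and let $0<\eta\le Q$. An oracle answers each query $x_l\in X$ with an arbitrary $g_l\in[-1,1]^d$. With $\cO(d^2\log(3dQ/\eta))$ queries, one can find a probability vector $\omega$ such that
\[
\max_{u\in X}\sum_l\omega_l\big[\ip{g_l}{\bar u-\bar x_l}+\Phi(x_l)-\Phi(u)\big]\le\eta.
\]
\end{lemma}
\begin{proof}
The set $Z=\{(\bar x,\phi):x\in X,\ \Phi(x)\le\phi\le Q\}\subset\R^{d+1}$ is compact and convex. Put $\eta'=\eta/(2\sqrt{d+1})$, and start the ellipsoid method from the ball of radius $3Q$ about the origin. At the current center $c_l$, compute its Euclidean projection $b_l=(\bar x_l,\phi_l)$ onto $Z$, with a witness $x_l\in X$ satisfying $\Phi(x_l)\le\phi_l$. If $\|b_l-c_l\|_2>\eta'$, put $a_l=b_l-c_l$. Otherwise query $x_l$ and put $a_l=(g_l,-1)$. Keep the half-space $\ip{a_l}{\cdot-c_l}\ge0$. After $\cO(d^2\log(3Q/\eta'))$ steps, the ellipsoid has smaller volume than a ball of radius $\eta'$.

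Fix $u\in X$ and let $b=(\bar u,\Phi(u))\in Z$. The $\eta'$-ball about $b$ lies in the initial ball. So one of its points $b'$ was cut off at some step $l$, meaning $\ip{a_l}{b'-c_l}<0$. This was a query step. Otherwise the projection inequality $\ip{a_l}{b-b_l}\ge0$ would give $\ip{a_l}{b'-c_l}\ge\|a_l\|_2(\|a_l\|_2-\eta')>0$. Therefore
\[
\ip{g_l}{\bar u-\bar x_l}+\Phi(x_l)-\Phi(u)\le\ip{a_l}{b-b_l}\le2\eta'\|a_l\|_2\le\eta.
\]
For every $u$, then, at least one of these concave functions of $u$ is at most $\eta$. The minimax theorem provides $\omega$.
\end{proof}

\section{Extended Proofs on Monotonicity}\label{app:mono}

\begin{proof}[Proof of Theorem~\ref{thm:mono}]
For any $U\in\cZ^N$, the vectors $U^{-i}$ and $U^{-j}$ differ in at most one entry after reordering. Hence
\begin{equation}\label{eq:swap}
\|C[U^{-i}]-C[U^{-j}]\|_\infty\le\lambda.
\end{equation}
Fix $h$. Let the pairs $(U_i,V_i)$ be independent maximal couplings of $x_h^{k(i)}$ and $y_h^{k(i)}$, so that $\Pr[U_i\ne V_i]=\frac12\|x_h^{k(i)}-y_h^{k(i)}\|_1$. Put $Y^i=C[U^{-i}]-C[V^{-i}]$. Then
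\[
\E Y^i=F_h^{k(i)}(x)-F_h^{k(i)}(y),\qquad
\|Y^i\|_\infty\le\lambda\sum_j\one[U_j\ne V_j],\qquad
\|Y^i-Y^j\|_\infty\le2\lambda.
\]
Taking expectations proves (b) and (c).

For (a), let $\mathbf e_z$ denote the standard basis vectors. Applying (ii) to $\sigma(U^{-j})$ and $\sigma(V^{-j})$ gives $\sum_{i\ne j}\ip{Y^j}{\mathbf e_{U_i}-\mathbf e_{V_i}}\le0$. Replacing $Y^j$ by $Y^i$ changes the $i$-th term by at most $4\lambda\one[U_i\ne V_i]$. Summing over $j$ and dividing by $N-1$ yields
\[
\sum_i\ip{Y^i}{\mathbf e_{U_i}-\mathbf e_{V_i}}\le4\lambda\sum_i\one[U_i\ne V_i].
\]
Since $Y^i$ is independent of $(U_i,V_i)$, the expectation of this inequality is
\[
\sum_i\ip{F_h^{k(i)}(x)-F_h^{k(i)}(y)}{x_h^{k(i)}-y_h^{k(i)}}\le2\lambda\sum_i\|x_h^{k(i)}-y_h^{k(i)}\|_1.
\]
Divide by $N$ and sum over $h$.
\end{proof}

\section{Extended Results on Policy Evaluation}

\subsection{Proof of Theorem~\ref{thm:model}}\label{app:model}

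Put $\gamma=c_1(S+\log(3Kd/(\xi\delta)))$ for a large absolute constant $c_1$, and $m=\lceil16\gamma d/\xi^2\rceil$. All types run Algorithm~\ref{alg:explore} in the same episodes, and a type that has stopped plays arbitrarily. We omit the type index. Let $\hat\rho_0$ be the empirical law of the $m$ initial states retained by type $1$ in the first round.

\begin{algorithm}[ht]
\caption{Exploration for one type, starting from an empty data set}\label{alg:explore}
\begin{algorithmic}[1]
\Loop
\State Let $\mathsf n(z)$ count the stored transitions from $z$, and let $\hat P(z)$ be their empirical law. Put $b(z)=\min\{1,\sqrt{\gamma/\mathsf n(z)}\}$. If $\mathsf n(z)=0$, take $\hat P(z)$ uniform and $b(z)=1$.
\State Put $W_{H-1}=0$ and $W_h(s)=\max_a\min\{1,\,b(s,a)+\ip{\hat P(s,a)}{W_{h+1}}\}$ for $h<H-1$.
\State Let all players of the type play the maximizing actions for $\lceil m/n\rceil$ episodes. Retain $m$ trajectories designated in advance, and let $\mathsf c(z)$ count their transitions from $z$.
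\State If $\mathsf c(z)\le\mathsf n(z)$ for all $z$, return $\hat P$. Otherwise store the retained transitions.
\EndLoop
\end{algorithmic}
\end{algorithm}

\textbf{Step 1: Number of rounds.}
In a round that does not stop, some $z$ has $\mathsf n(z)<\mathsf c(z)\le mH$. For this $z$, the quantity $\mathsf n(z)+1$ is at most $mH$ and at least doubles. So there are at most $\mathsf R=1+SA(1+\log_2(mH))$ rounds. This gives the episode bound.

\textbf{Step 2: Concentration.}
Reveal states and actions one at a time in chronological order. Given the past, $s^i_{h+1}$ has law $P^i(z_h^i,\vrho_h^{-i})$, which is within $\alpha/2$ of $\bar P(z_h^i)$ in total variation. For each type, $z\in\cZ$, $j\le\mathsf RmH$ and subset of $\cS$, consider the centered indicators that the first $j$ retained transitions from $z$ land in the subset. Pad this sequence with zeros if necessary and apply Azuma--Hoeffding. Outside the failure events, $\TV(\hat P(z),\bar P(z))\le\alpha/2+b(z)$ in every round. Consequently
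\begin{equation}\label{eq:tv}
\TV\big(\hat P(z),P^i(z,\vrho)\big)\le\alpha+b(z)
\end{equation}
for all $z,\vrho$ and all players $i$ of the type. In the same way, $\TV(\hat\rho_0,\rho_0)\le\sqrt{\gamma/m}$.

For a retained trajectory, let $E_h$ be the conditional mean of $W_h(s_h)$ just before $s_h$ is revealed. In each round, Azuma--Hoeffding bounds the sum of $E_h-W_h(s_h)$, over all steps and all $m$ trajectories, by $\sqrt{\gamma mH}$. The total failure probability is at most $3K\mathsf Rmd\,2^Se^{-2\gamma}$, which is at most $\delta$ for large $c_1$. Assume from now on that no failure occurs.

\textbf{Step 3: The last round.}
Since $W_{h+1}\in[0,1]$ and the actions are maximizers, \eqref{eq:tv} gives $W_h(s_h)\le2b(z_h)+\alpha+E_{h+1}$ for $h<H-1$. Also $E_0=\ip{\rho_0}{W_0}$ and $W_{H-1}=0$. Summing over steps and trajectories,
\[
m\ip{\rho_0}{W_0}\le mH\alpha+2\sum_z\mathsf c(z)b(z)+\sqrt{\gamma mH}.
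\]
In the last round $\mathsf c\le\mathsf n$, so $\sum_z\mathsf c(z)b(z)\le\sum_z\sqrt{\gamma\,\mathsf c(z)}\le\sqrt{\gamma dm}$. Thus $\ip{\rho_0}{W_0}\le H\alpha+3\sqrt{\gamma d/m}$.

\textbf{Step 4: The coupling.}
Fix any profile. Couple each player's initial state maximally with that of its shadow. As long as the two have agreed, give them the same action and couple their next states maximally. After a disagreement, let the shadow evolve on its own. Use independent randomness for different players. Given the whole past, the shadows then move independently according to the model, so they have the required joint law.

Suppose player $i$ has agreed with its shadow up to and including $s_h^i=s$. We claim that, given any such history, a later disagreement has probability at most $W_h(s)+(H-1-h)\alpha$. This is clear for $h=H-1$. For smaller $h$, condition on $\vrho_h$ and let $z=z_h^i$. By \eqref{eq:tv}, the next states differ with probability at most $\alpha+b(z)$. They both equal $s'$ with probability at most $\hat P(s'|z)$. By backward induction, a disagreement has probability at most
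\[
\min\{1,\ b(z)+\ip{\hat P(z)}{W_{h+1}}+(H-1-h)\alpha\}\le W_h(s)+(H-1-h)\alpha.
\]
Including the initial draw, the probability that player $i$ ever differs from its shadow is at most
\[
\sqrt{\gamma/m}+\ip{\rho_0}{W_0}+H\alpha\le2H\alpha+4\sqrt{\gamma d/m}\le\zeta.
\]
The model is therefore faithful. \qed

\subsection{Proof of Theorem~\ref{thm:eval}}\label{app:eval}

Fix $k,h,z$ and write $q=q^k_{h,z}$, $w=w^k_{h,z}$, $F=F^k_{h,z}(x)$ and $I=I_k$. It suffices to show that one repetition has error at most $w$ with probability at least $3/4$. Hoeffding's inequality for the median and a union bound then give the theorem. If $q<160\zeta$, then $w\ge2$ and the error bound always holds. So assume $q\ge160\zeta$.

\textbf{Step 1: One episode.}
Let $\chi_i$ indicate that player $i$ is a scout. Conditionally on $\chi$, couple the play with its shadows. Put
\[
\theta_i=\chi_i\one[z_h^i=z],\qquad\tilde\theta_i=\chi_i\one[\tilde z_h^i=z].
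\]
For $i\in I$, the $\tilde\theta_i$ are independent Bernoulli variables with mean $\xi q$, and $\E|\theta_i-\tilde\theta_i|\le\xi\zeta$.

Let $U_j=\tilde z_h^j$ if $j$ is not a scout, and let $U_j$ be a fresh sample from $x_h^{k(j)}$ otherwise. Given $\chi$ and the scouts' shadows, $U$ has the product law in \eqref{eq:F}. Thus $U$ is independent of $(\tilde\theta_i)_i$. Fix $i_0\in I$, and for $i\in I$ put
\[
G=r^k_z+C_z[U^{-i_0}]-F,\qquad Y_i=R^i(z,\vrho_h^{-i})-F.
\]
Then $\E G=0$, $\E G^2\le L^2/N$ by Efron--Stein, and $|Y_i|\le2$. By (i), (iii) and \eqref{eq:swap},
\[
|Y_i-G|\le\beta+\lambda+\lambda\sum_{j\ne i}\big(\chi_j+\one[z_h^j\ne\tilde z_h^j]\big).
\]
For $j\ne i$ we have $\E\chi_i\chi_j=\xi^2$ and $\E\chi_i\one[z_h^j\ne\tilde z_h^j]\le\xi\zeta$. Since $\tilde\theta_i\le\chi_i$ and $\xi\le\zeta$,
\begin{equation}\label{eq:one}
\E|\theta_iY_i-\tilde\theta_iG|\le2\xi\zeta+\xi q(\beta+\lambda)+2L\xi\zeta.
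\end{equation}

\textbf{Step 2: Averaging.}
Let $\av[\cdot]$ denote the sum over the $M$ episodes and over $i\in I$, divided by $M|I|\xi$. When $\av[\theta]>0$, the estimation error equals $\av[\theta Y]/\av[\theta]$. Episodes are independent, $1/M\le n\xi^2$ and $n\le N$, so
\[
\E\big(\av[\tilde\theta G]\big)^2\le\frac{L^2}{NM}\Big(q^2+\frac q{n\xi}\Big)\le L^2\Big(\xi^2+\frac{q\xi}N\Big)\le(L\xi+q\lambda)^2.
\]
Together with \eqref{eq:one}, this gives
\[
\E\big|\av[\theta Y]\big|\le q(\beta+2\lambda)+3(1+L)\zeta.
\]
By Markov's inequality, $|\av[\theta Y]|$ exceeds eight times this bound with probability at most $1/8$.

The variable $\av[\tilde\theta]$ has mean $q$ and variance at most $q\xi$. Moreover, $\E|\av[\theta]-\av[\tilde\theta]|\le\zeta$. The inequalities of Chebyshev and Markov, each at deviation $q/4$, give
\[
\Pr\big[\av[\theta]<q/2\big]\le\frac{16\xi}q+\frac{4\zeta}q\le\frac18.
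\]
So with probability at least $3/4$, the error is at most $16(\beta+2\lambda+3(1+L)\zeta/q)\le w$. \qed

\begin{remark}[Random rewards]\label{rem:noise}
Suppose the observed rewards lie in $[0,1]$ and, given all trajectories, are independent with means $R^i(z_h^i,\vrho_h^{-i})$. The numerator above gains a term with second moment at most $1/(Mn\xi)$. With $M=\lceil1/(n\xi^3)\rceil$, this changes $3(1+L)\zeta$ to at most $4(1+L)\zeta$, which $w$ still covers. The exploitability bound of Theorem~\ref{thm:main} then holds with $\tO(d^3(1+1/(n\xi^3)))$ episodes.
\end{remark}

\section{Extended Results on Learning NE}\label{app:main}

We prove Theorem~\ref{thm:main} in six steps.

\textbf{Step 1: Number of episodes.}
Since $(Kd)^{1-1/p}\le3$, H\"older's inequality gives
\begin{equation}\label{eq:norm}
\|v\|\le\sum_{k,h,z}\nu_kw^k_{h,z}|v^k_h(z)|\le3\|v\|.
\end{equation}
By \eqref{eq:B}, the diameter of $X$ is at most $2B=D_0$. So Lemma~\ref{lem:cert} applies to $\Phi_t$ with $Q=H+128\ell\,2^TB$ and $\eta=D_t$. As $B\ge H\xi$ and $T=\cO(\iota)$, each stage makes $\cO(d^2\iota)$ queries. There are $\cO(d^2\iota^2)$ queries in total, each using $\tO(d\lceil1/(n\xi^2)\rceil)$ episodes. This dominates the cost in Theorem~\ref{thm:model} and gives the stated bound.

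Each call uses fresh episodes. Hence, with probability at least $1-\delta$, the model is faithful and every evaluation satisfies the bound in Theorem~\ref{thm:eval}. We work on this event.

\textbf{Step 2: Errors in the weighted norm.}
Since $w^k_{h,z}\ge320\lambda$, Theorem~\ref{thm:mono}(a) and \eqref{eq:norm} imply
\begin{equation}\label{eq:M}
\ip{F(x)-F(y)}{x-y}_\nu\le\|x-y\|.
\end{equation}
Let $g$ be the answer to a query at $x$. At a fixed coordinate $(h,z)$,
\begin{align*}
f^k+g-F^k(x)={}&[f^k-F^k(y_0)]+[\hat F^\kappa-F^\kappa(x)]-[f^\kappa-F^\kappa(y_0)]\\
&+[F^\kappa(x)-F^\kappa(y_0)-F^k(x)+F^k(y_0)].
\end{align*}
By Theorem~\ref{thm:mono}(c) and the choice of $\kappa$, its absolute value is at most $w^k+2w^\kappa+2\lambda\le4w^k$. Write $f+g$ for $(f^k+g)_k$. Then \eqref{eq:norm} gives
\begin{equation}\label{eq:O}
|\ip{f+g-F(x)}{v}_\nu|\le12\|v\|\qquad\text{for all }v.
\end{equation}

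\textbf{Step 3: Each stage locates a regularized equilibrium.}
The function $\Psi_t$ is $64/D_t$-strongly convex with respect to $\|\cdot\|$. The map $u\mapsto\arg\max_{x\in X}\{\ip{F(u)}x_\nu-\Psi_t(x)\}$ is therefore single-valued and continuous. By Brouwer's theorem it has a fixed point $u_t$, and strong convexity gives
\begin{equation}\label{eq:opt}
\Psi_t(x)-\Psi_t(u_t)\ge\ip{F(u_t)}{x-u_t}_\nu+\frac{32}{D_t}\|x-u_t\|^2\qquad(x\in X).
\end{equation}
Take $u=u_t$ in \eqref{eq:cert}. The $l$-th bracket equals $\ip{f+g_l}{u_t-x_l}_\nu+\Psi_t(x_l)-\Psi_t(u_t)$. By \eqref{eq:opt}, \eqref{eq:O} and \eqref{eq:M}, it is at least
\[
\frac{32}{D_t}\|x_l-u_t\|^2-13\|x_l-u_t\|.
\]
Put $a=\sum_l\omega_l\|x_l-u_t\|$. Jensen's inequality gives $32a^2/D_t\le13a+D_t$. If $a>D_t/2$, the left side exceeds $16a$ and the right side is below $15a$, which is impossible. Hence
\begin{equation}\label{eq:loc}
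\|y_{t+1}-u_t\|\le a\le D_t/2=D_{t+1}.
\end{equation}

\textbf{Step 4: The regularized equilibria move little.}
Let $t\ge1$. Add \eqref{eq:opt} for stage $t$ at $x=u_{t-1}$ to \eqref{eq:opt} for stage $t-1$ at $x=u_t$, and drop the quadratic terms. With \eqref{eq:M}, this gives
\[
\psi_t(u_t)-\psi_t(u_{t-1})\le\ip{F(u_t)-F(u_{t-1})}{u_t-u_{t-1}}_\nu\le\|u_t-u_{t-1}\|.
\]
Put $b=\|u_t-y_t\|$ and $b'=\|u_{t-1}-y_t\|$. Then $32\ell(b^2-b'^2)/D_t\le b+b'$, and $b'\le D_t$ by \eqref{eq:loc}. It follows that $\|u_t-y_t\|\le b'+D_t/(32\ell)\le2D_t$. The bound $2D_t$ also holds for $t=0$, by the bound on the diameter. Using \eqref{eq:loc} again, $\|y_{t+1}-y_t\|\le\frac52D_t$. Therefore
\begin{equation}\label{eq:drift}
\|u_T-y_t\|\le2D_T+\frac52\sum_{j=t}^{T-1}D_j\le5D_t\qquad(0\le t\le T).
\end{equation}

\textbf{Step 5: The gap of each type.}
Fix a type $k$ and $v\in X^k$. Let $\Delta$ equal $v-u_T^k$ in block $k$ and zero in the other blocks. By \eqref{eq:B} and \eqref{eq:norm}, $\|\Delta\|\le2\nu_kB$. Apply \eqref{eq:opt} for stage $T$ at $x=u_T+\theta\Delta$, divide by $\theta$ and let $\theta\downarrow0$. By \eqref{eq:drift},
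\[
\nu_k\ip{F^k(u_T)}{v-u_T^k}\le\sum_{t=0}^T\frac{64\ell}{D_t}\|u_T-y_t\|\,\|\Delta\|\le640\ell(T+1)\nu_kB.
\]
The factor $\nu_k$ cancels, so the bound is the same for every type.

We now pass from $u_T$ to $y=y_{T+1}$. Every weight is at least $320(1+L)\xi$. So \eqref{eq:norm}, \eqref{eq:loc} and the choice of $T$ give
\[
\sum_l\nu_l\|y^l-u_T^l\|_1\le\frac{3\cdot2^{-T}B}{320(1+L)\xi}\le\frac{nB}{100(1+L)HN}.
\]
Thus $\|y^k-u_T^k\|_1\le B/100$, and Theorem~\ref{thm:mono}(b) gives $\|F^k(y)-F^k(u_T)\|_\infty\le B/(100H)$. Since $\|v-y^k\|_1\le2H$ and $\|F^k\|_\infty\le2$,
\begin{equation}\label{eq:gap}
\ip{F^k(y)}{v-y^k}\le640\ell(T+1)B+B/25.
\end{equation}

\textbf{Step 6: Exploitability in $\cG$.}
Let player $i\in I_k$ use any policy $\pi$, with model flow $v\in X^k$, while the others follow $\vpi^y$. Couple this play with its shadows, and write $\tilde\vrho_h=(\tilde z_h^j)_j$. By (i) and (iii),
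\[
\big|R^i(z_h^i,\vrho_h^{-i})-r^k_{\tilde z_h^i}-C_{\tilde z_h^i}[\tilde\vrho_h^{-i}]\big|\le\one[z_h^i\ne\tilde z_h^i]+\beta+\lambda\sum_{j\ne i}\one[z_h^j\ne\tilde z_h^j].
\]
The shadows are independent. Taking expectations and summing over $h$ therefore gives
\[
\big|J^i(\pi,(\vpi^y)^{-i})-\ip{F^k(y)}v\big|\le H(\beta+(1+L)\zeta)\le B/320.
\]
Apply this to a best response and to the player's own policy. With \eqref{eq:gap}, we obtain $\cE^i(\vpi^y)\le641\ell(T+1)B$. Finally, $\ell\le\iota$ because $K\le N/n$, while $T+1=\cO(\iota+\log c_0)$ and
\[
B=320H\big(\beta+L/N+2(1+L)SH\alpha\big)+\frac{320\,\varepsilon}{c_0\iota^2}.
\]
For a large absolute constant $c_0$, the last term contributes at most $\varepsilon$ to the exploitability. \qed

\section{Extended Results on Lower Bounds}\label{app:lower}

\subsection{Proof of Theorem~\ref{thm:lower}(a)}

Take $\cS=\{o,0,1\}$, initial state $o$ and reward $\one[s=1]$. States $0$ and $1$ are absorbing. Fix a type of size $n$ and a hidden action $a^*\in\{0,1\}$. From $o$, a player of this type moves to $1$ with probability $\frac12+4\varepsilon\one[a=a^*]$, and otherwise to $0$. For all other players the probability is $\frac12$.

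In an $\varepsilon$-NE, every player of the chosen type puts mass at least $3/4$ on $a^*$. So the learner identifies $a^*$ with probability at least $3/4$. The laws of its observations under the two values of $a^*$ must then be at total variation distance at least $1/2$. By the chain rule, their Kullback--Leibler divergence after $M$ episodes is $\cO(Mn\varepsilon^2)$. Pinsker's inequality gives $M=\Omega(1/(n\varepsilon^2))$. \qed

\subsection{Proof of Theorem~\ref{thm:lower}(b)}

Consider an $m$-player game with two actions per player and payoffs $u_1,\dots,u_m$ in $[0,1]$. For a mixed profile $y$, let $\reg_k(y)=\max_au_k(a,y_{-k})-u_k(y)$. We use the following result of Rubinstein \cite[Corollary~1.9]{rubinstein}. There is a constant $\epsilon_0>0$ such that any randomized algorithm that finds, with probability at least $2/3$, a profile in which all but an $\epsilon_0$ fraction of the players have regret at most $\epsilon_0$ needs $2^{\Omega(m)}$ payoff queries.

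Put $\epsilon_1=\epsilon_0^2/10$. Call a list of profiles \emph{good} if the regret, averaged over the list and the players, is at most $\epsilon_1$. By Markov's inequality, a uniformly chosen member of a good list has Rubinstein's property with probability at least $0.9$. As $0.9\cdot\frac34>\frac23$, finding a good list with probability $3/4$ also needs $2^{\Omega(m)}$ queries. In each construction below, an episode can be simulated with at most $NH$ queries. It therefore suffices to extract a good list from an approximate NE.

\textbf{The term $\beta$.}
Let $m=\lfloor N/2\rfloor$. For $i\le m$, let $f_i(a,\vrho)$ be the payoff $u_i$ of action $a$ against the actions in the first $m-1$ entries of $\vrho$. Put $f_{m+i}=-f_i$, and $f_N=0$ if $N$ is odd. This makes the average of the $f_i$ vanish, so the hard game is also invisible to the symmetrization of \cite{yh}. Take one state and $R^i=\frac12+\frac\beta2f_i$. This game is $(0,\beta,0)$-monotone. Let $y_h$ be the mixed actions of the first $m$ players at step $h$. For $i\le m$ we have $\cE^i=\frac\beta2\sum_h\reg_i(y_h)$. So an $(\epsilon_1H\beta/2)$-NE gives the good list $(y_h)_h$.

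\textbf{The term $\alpha$.}
Use the states and rewards of part (a), and let player $i$ move from $o$ to $1$ with probability $\frac12+\frac\alpha4f_i$. This game is $(\alpha,0,0)$-monotone. For $i\le m$ we have $\cE^i=(H-1)\frac\alpha4\reg_i(y_0)$. So an $(\epsilon_1H\alpha/8)$-NE gives the good list $(y_0)$.

\textbf{The term $L/N$.}
Let $m=\lfloor N^{1/4}\rfloor$. A state consists of a \emph{role} $k\in\{\pm1,\dots,\pm m\}$ and a \emph{label} $l\in\{0,\dots,N-1\}$. Initial states are uniform, and states never change. Positive roles represent the players of the hard game, and negative roles supply randomness. For $\vrho\in\cZ^{N-1}$ and $k>0$, define
\begin{align*}
p_k&=\tfrac{2m}{N-1}\,\#\{\text{entries with role $k$ and action $1$}\},\\
\omega_k&=\tfrac1N\big((\text{sum of the labels of entries with role $-k$})\bmod N\big),\qquad b_k=\one[\omega_k<p_k].
\end{align*}
For $z=((k,l),a)$, put $f_z(\vrho)=u_k(a,(b_j)_{j\ne k})$, with the convention $u_k=0$ for $k<0$. Let $\#_z(\vrho)$ count the entries equal to $z$. Every player has the reward
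\[
C_z[\vrho]=\frac L{2N}\big(N-1-\#_z(\vrho)+f_z(\vrho)\big)\in[0,1].
\]
It depends on $\vrho$ only through $\sigma(\vrho)$, and it satisfies (iii). To check (ii), note that $v=(N-1)(\sigma(\vrho)-\sigma(\vrho'))$ is an integer vector. Hence
\[
\ip{C[\vrho]-C[\vrho']}v\le\frac L{2N}\big(-\|v\|_2^2+\|v\|_1\big)\le0.
\]
The game is thus $(0,0,L)$-monotone.

Fix a profile $\vpi$ and a step $h$. Let $y_{h,k}$ be the average of $\pi_h^j(1|k,l)$ over all players $j$ and labels $l$. Fix a player $i$ and evaluate $p,\omega,b$ at $\vrho_h^{-i}$, which is independent of $z_h^i$. The mean of $p_k$ is within $1/N$ of $y_{h,k}$, and its variance is at most $2m/(N-1)$. All negative roles are occupied except with probability at most $me^{-(N-1)/(2m)}$.

On that event, condition on all roles and on the entries with positive roles. The $\omega_k$ are then independent and uniform on $\{0,\frac1N,\dots,\frac{N-1}N\}$. So the $b_k$ are conditionally independent Bernoulli variables, with means within $1/N$ of $\min\{1,p_k\}$. The law of $b$ is therefore within total variation distance
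\[
m\Big(\sqrt{2m/(N-1)}+2/N+e^{-(N-1)/(2m)}\Big)=o(1)
\]
of the mixed profile $y_h$. Also $\E\,\#_z(\vrho_h^{-i})\le1/(2m)=o(1)$. The expected reward of player $i$ at $((k,l),a)$ is thus
\[
\frac L{2N}\big(N-1+u_k(a,(y_{h,j})_{j\ne k})+o(1)\big),
\]
where the error tends to zero as $N\to\infty$, uniformly in everything else.

Let player $i$ deviate by playing a best response to $y_h$ in every positive role and at every step $h$. Averaging the gain over $i$ gives
\[
\max_i\cE^i(\vpi)\ge\frac L{2N}\sum_{h=0}^{H-1}\Big(\frac1{2m}\sum_{k=1}^m\reg_k(y_h)-o(1)\Big).
\]
For large $N$, an $(\epsilon_1HL/(8N))$-NE therefore gives the good list $(y_h)_h$.

In all three cases, the learner needs $2^{\Omega(m)}/(NH)\ge2^{cN^{1/4}}/H$ episodes. \qed

\end{document}
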